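\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\def\nf{\operatorname{nf}}
\def\mcg{\mathrm{MCG}}
\def\zwl{\mathrm{zwl}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title{Zipped normal forms in mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Dynnikov's theorem that the mapping class group of a punctured surface has a quadratic-time normal form of nearly minimal length when powers of Dehn twists are written with binary exponents. Words are converted into normal coordinates by repeated squaring, and the coordinates are converted back into words by Rauzy induction.
\end{abstract}

\maketitle

\section{Introduction}

How hard it is to compute in a group depends on how its elements are written down. In $\mathrm{SL}(2,\mathbb Z)$, the $k$th power of an elementary matrix is recorded with about $\log k$ digits, whereas spelling it in generators takes about $k$ letters. The discrepancy disappears if exponents are written in binary. Repeated squaring then turns a word into a matrix, and the Euclidean algorithm turns the matrix back into a word. This round trip takes quadratic time and yields a normal form that is shortest up to a constant factor.

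Mapping class groups show the same discrepancy, with Dehn twists in the role of elementary matrices. For ordinary words, a quadratic-time normal form is due to L.\,Mosher~\cite{mosher}. Words with binary exponents, called \emph{zipped}, were treated by I.\,Dynnikov and B.\,Wiest~\cite{dw} for braid groups, and by Dynnikov~\cite{dyn} for punctured surfaces in general. His result is Theorem~\ref{main} below. Its proof in~\cite{dyn} goes through an algorithm for counting the intersections of two arbitrary normal curves. That algorithm needs a universal train track, a simplification procedure with twelve cases, and a further procedure that simplifies two overlapping train tracks at once.

Here the theorem is proved by a round trip like the one in $\mathrm{SL}(2,\mathbb Z)$. The possibility of doing so is pointed out in~\cite[Section~10]{dyn}, where the algorithm for the outward direction is asserted without details and the way back uses the twelve cases. We make both directions short.
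\begin{itemize}
\item To apply a power of a twist to a system of arcs, one needs its intersections with a few long arcs made of periodic pieces. These are read off from six counts, which compose under concatenation and can therefore be found by repeated squaring.
\item To recover a word, we repeat a single move on a single train track. The number of steps is bounded by the inequality $(a+b)^2\geqslant4ab$, and the moves are translated into generators by a finite table.
\end{itemize}
Non-orientable surfaces, boundary punctures, and the sporadic surfaces set aside in~\cite{dyn} need no separate arguments. Only elementary surface topology is taken for granted.

Most of the ingredients have a history. The move is the induction of G.\,Rauzy~\cite{rauzy}, with its steps grouped as by A.\,Zorich~\cite{zorich}; see~\cite{dt} for its interpretation in terms of train tracks. Unwinding a spiral by one division is an idea of I.\,Agol, J.\,Hass, and W.\,Thurston~\cite{aht}. The estimate in Lemma~\ref{count} is that of~\cite[\S2.2]{dw}, which is the closest earlier work, and a similar one appears in~\cite{en}. Powers of twists were applied to normal coordinates in polynomial time in~\cite{sss}, by means of straight-line programs. Our six counts are a combinatorial relative of the matrix products used to compute lambda lengths~\cite{mw}. What is added here is their use to obtain the sharp time bound for twists, and the assembly of these tools into one proof for all surfaces.

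Two other approaches give different statements. M.\,Bell~\cite{bell} simplifies a curve by flips and twists, but bounds the total cost by the square of its bit size, whereas the theorem requires a linear bound. M.\,Bell and S.\,Schleimer~\cite{bs} solve the word problem for ordinary words in quasi-linear time by developing the two-track method of~\cite{dyn} further. Like them, we use the action on homology to detect the symmetries that coordinates miss.

The theorem is stated in Section~\ref{words-sec}, and coordinates are introduced in Section~\ref{coord-sec}. Sections~\ref{long-sec} and~\ref{track-sec} describe the two halves of the round trip, which are joined in Section~\ref{proof-sec}. Two by-products are noted in Section~\ref{remark-sec}.

\section{Zipped words and normal forms}\label{words-sec}

The terminology is that of~\cite{dyn}. Two non-negative functions on a group $G$ are \emph{comparable} if, away from the identity, each is bounded by a constant multiple of the other. For a finite generating set $\mathscr A$ of $G$, the \emph{zipped word length} is
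$$\zwl_{\mathscr A}(g)=\min\Bigl\{\sum_{i}\log_2(|k_i|+1)\;:\;g=a_1^{k_1}\cdots a_m^{k_m},\ a_i\in\mathscr A,\ k_i\in\mathbb Z\Bigr\}.$$
An element $a$ is a \emph{fractional power} of $b$ if $a^p=b^q$ for some integers $p>0$ and $q$.

\begin{defi}
An \emph{efficient solution of the word problem} with respect to a function $c$ on $G$ consists of the following.
\begin{enumerate}
\item A language $\mathscr L$ over a finite alphabet, closed under concatenation, and a surjection $\pi:\mathscr L\to G$ that takes concatenations to products, such that $g\mapsto\min_{\pi(w)=g}|w|$ is comparable to $c$.
\item A map $\nf:G\to\mathscr L$ with $\pi\circ\nf=\mathrm{id}$, such that $g\mapsto|\nf(g)|$ is comparable to $c$.
\item Polynomial-time algorithms that test whether $w\in\mathscr L$ and, if so, compute $\nf(\pi(w))$.
\end{enumerate}
\end{defi}

Let $M$ be a compact connected surface, possibly non-orientable and possibly with boundary. Let $\mathscr P\subset M$ be a non-empty finite set of \emph{punctures}, which may lie on $\partial M$. The group $\mcg(M,\mathscr P)$ consists of the isotopy classes of all homeomorphisms of the pair $(M,\mathscr P)$.

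\begin{theo}[{Dynnikov~\cite[Theorem~2.1]{dyn}}]\label{main}
Suppose that $G=\mcg(M,\mathscr P)$ is infinite and has a finite generating set $\mathscr A$ with the following properties:
\begin{enumerate}
\item[(i)] each generator is a fractional power of a Dehn twist;
\item[(ii)] each Dehn twist is conjugate to a fractional power of a generator.
\end{enumerate}
Then the word problem in $G$ has an efficient solution with respect to $\zwl_{\mathscr A}$, and its algorithms run in quadratic time.
\end{theo}

We take for $\mathscr L$ the language of \emph{zipped words}, that is, sequences of syllables $a^k$ with $a\in\mathscr A$ and $k\ne0$ written in binary. A syllable has length comparable to $\log_2(|k|+1)$, so Condition~(1) holds. Membership in $\mathscr L$ is tested by a finite automaton. It remains to construct $\nf$ so that, for every non-empty zipped word $w$,
\begin{equation}\label{goal}
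\nf(\pi(w))\text{ has length }O(|w|)\text{ and is computed in time }O(|w|^2).
\end{equation}
Indeed, applying~\eqref{goal} to a shortest word for $g\ne1$ gives $|\nf(g)|=O(\zwl_{\mathscr A}(g))$. The opposite bound holds for any word representing $g$.

\section{Conventions and normal coordinates}\label{coord-sec}

Time is measured in bit operations, with schoolbook arithmetic. Implied constants depend only on $M$, $\mathscr P$, and $\mathscr A$, and so do the finite tables built into the algorithms.

We collapse each boundary circle that contains no puncture to a new puncture. The group $G$ then consists of the mapping classes that preserve the set of new punctures, and this restriction will play no role. Put $S=M\setminus\mathscr P$.

Fix a triangulation $T$ of $M$ with vertex set $\mathscr P$, allowing two sides of a triangle to be glued together. Let $e_1,\dots,e_N$ be its edges not contained in $\partial M$. Let $\Gamma$ be the dual graph, which is a deformation retract of $S$. The triangulation exists and $\Gamma$ is not a tree. The only exceptions would be a sphere with at most two punctures, a projective plane with one, and a disk with all punctures on the boundary, and for these $G$ is finite.

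An \emph{arc} is a simple arc in the interior of $S$ that has both ends at punctures and does not bound an unpunctured disk, either alone or together with a boundary edge. A \emph{multiple arc} is a finite union of disjoint arcs, some of which may be parallel. Both are considered up to isotopy. By removing bigons, a multiple arc is made \emph{normal}: each of its pieces in a triangle joins two different sides, a vertex and the opposite side, or two vertices. Pieces of the last kind are whole components parallel to some $e_i$, and we always draw them on a side of $e_i$ chosen in advance.

The universal cover $\widetilde S$ is tiled by ideal triangles, and the dual graph $\widetilde\Gamma$ is a tree. A normal multiple arc $\gamma$ lifts to disjoint \emph{lines} joining ideal vertices. By normality, a line never returns to a triangle it has left, and if it crosses an edge, then its ends lie strictly on opposite sides of that edge. For an arc $f$ with a chosen lift $\widetilde f$, put
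\begin{align*}
\langle\gamma,f\rangle={}&\#\{\text{lines whose ends separate the ends of }\widetilde f\}\\
&-\#\{\text{lines with the same ends as }\widetilde f\}.
\end{align*}
This is the intersection index of~\cite{dyn}, but only the definition just given will be used. It depends only on the isotopy classes, and $\langle g\gamma,gf\rangle=\langle\gamma,f\rangle$ for $g\in G$. The \emph{normal coordinates} and the \emph{norm} of $\gamma$ are
$$x(\gamma)=(x_1,\dots,x_N),\quad x_i=\langle\gamma,e_i\rangle,\qquad\|\gamma\|=2+\sum_i|x_i|.$$

\begin{lemm}\label{coords}
The vector $x(\gamma)$ determines $\gamma$. The number of pieces of each type in each triangle is found from it by boundedly many additions, subtractions, comparisons, and halvings.
\end{lemm}

\begin{proof}
If $x_i>0$, then $\gamma$ crosses $e_i$ exactly $x_i$ times and has no component parallel to it. Otherwise $\gamma$ misses $e_i$ and has $-x_i$ such components. Let the sides of a triangle be crossed $y_1$, $y_2$, and $y_3$ times. A piece joining the first side to the opposite vertex excludes all other types of vertex-to-side pieces, as well as pieces joining the second side to the third. So such pieces occur exactly when $y_1>y_2+y_3$. There are then $y_1-y_2-y_3$ of them, and $y_2$ and $y_3$ pieces join the first side to the other two. If no vertex-to-side piece occurs, then $(y_1+y_2-y_3)/2$ pieces join the first two sides, and similarly for the other pairs. Disjoint pieces of given types can be drawn and glued in only one way.
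\end{proof}

Let $\gamma_0$ be the multiple arc consisting of $i$ parallel copies of $e_i$ for each $i=1,\dots,N$, and let $H\subset G$ be its stabilizer. Let $\rho$ be the action of $G$ on the finite group $H^1(S;\mathbb Z/3)$.

\begin{lemm}\label{faithful}
The homomorphism $\rho$ is injective on $H$. In particular, $H$ is finite.
\end{lemm}

\begin{proof}
Let $g\in H$ and $\rho(g)=1$. As the multiplicities are distinct, $g$ is represented by a homeomorphism that takes each $e_i$ to itself. Counting signed crossings with an edge that does not separate $S$ gives a non-zero cohomology class, which changes sign if the two sides of the edge are exchanged. Hence $g$ preserves the sides of every non-separating edge.

Such an edge $e$ exists, since $\Gamma$ is not a tree. The triangle on a given side of $e$ is taken to itself, with that side preserved. Suppose that its other two sides are exchanged. Then either both lie in $\partial M$, in which case $e$ separates, or they are the two sides of one edge, which is then non-separating. Both are impossible. So $g$ fixes this triangle and each of its sides. The same follows for the adjacent triangles, and hence for all triangles. Therefore $g=1$.
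\end{proof}

\section{Counting intersections with a long arc}\label{long-sec}

A \emph{letter} is a type of normal piece in a triangle of $T$, together with a direction and a choice of which side of the piece is called left. There are finitely many letters. An arc $f$, once it is directed and given a left side, spells a word in these letters, its \emph{itinerary}.

Let $U$ be a non-empty subword of an itinerary. The triangles traversed by a lift of $U$ form a polygon in $\widetilde S$, the \emph{strip} of $U$, which is unique up to a deck transformation. Its boundary has four parts. The \emph{entrance} and the \emph{exit} are the open sides or the vertices at which $U$ begins and ends. The left and right \emph{walls} are the two remaining parts. The lines of a given normal multiple arc $\gamma$ meet the strip in disjoint chords, at most one for each line. The \emph{profile} of $U$ lists, for each of the six pairs of distinct parts, the number of chords joining them.

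\begin{lemm}\label{profile}
The profile of a letter is found from $x(\gamma)$, and the profile of $UV$ from those of $U$ and $V$, by boundedly many additions, subtractions, comparisons, and halvings. For the whole itinerary of $f$, the number of wall-to-wall chords minus the number of entrance-to-exit chords is $\langle\gamma,f\rangle$.
\end{lemm}

\begin{proof}
For a letter, use Lemma~\ref{coords}. The strip of $UV$ is obtained by gluing the exit of $U$ to the entrance of $V$. List the points where the lines cross this common side, from left to right. In the strip of $U$ the chords are disjoint, and none returns to the same side. So the first $l$ points lead to the left wall, the next $c$ to the entrance, and the rest to the right wall, where these numbers are entries of the profile of $U$. Likewise, in the strip of $V$ the first $l'$ points lead to the left wall, the next $c'$ to the exit, and the rest to the right wall.

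We thus have two partitions of one interval into three subintervals. Their overlaps count the chords of each kind that cross the common side. For example, the number of those joining the two walls is
$$\max(0,l-l'-c')+\max(0,l'-l-c).$$
Adding the chords that miss the common side gives the profile of $UV$.

For the whole itinerary, the entrance and the exit are the ends of $\widetilde f$. A line that leaves the strip through an open side ends strictly beyond that side. Hence a line separates the ends of $\widetilde f$ exactly when it has a chord joining the two walls. It has the same ends as $\widetilde f$ exactly when it has a chord joining the entrance to the exit.
\end{proof}

\begin{lemm}\label{periodic}
For a Dehn twist $t$ and an arc $f$, there are an integer $k_0$ and words $U_0,\dots,U_m$, $Z_1,\dots,Z_m$ such that, for every $k\geqslant k_0$, the arc $t^kf$ has the itinerary
$$U_0Z_1^{k-k_0}U_1\cdots Z_m^{k-k_0}U_m.$$
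\end{lemm}

\begin{proof}
Record a path between punctures by the corners at which it begins and ends and by the edge path that it traces in $\Gamma$. Its normal representative is obtained by cancelling all backtracks and then deleting, at either end, the crossings that merely circle the endpoint.

The arc $t^kf$ arises from $f$ by inserting $k$ turns along the twisting curve at each crossing. So, for all $k\geqslant0$, it is homotopic to a path
$$v_0c_1^kv_1\cdots c_m^kv_m,$$
where the $v_i$ and $c_i$ do not depend on $k$, and the $c_i$ are closed and orientation-preserving. Among all expressions with these properties, choose one with the least $m$. The $c_i$ are then non-trivial, and we may take them to be cyclically reduced.

Suppose that the amount of cancellation in $c_i^kv_ic_{i+1}^k$ is unbounded as $k$ grows. Then the elements $c_i$ and $c'=v_ic_{i+1}v_i^{-1}$ of the free group $\pi_1(\Gamma)$ fix a common end of $\widetilde\Gamma$, so they commute. Hence $c_i^kv_ic_{i+1}^k=(c_ic')^kv_i$, which contradicts the minimality of $m$.

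Suppose next that unboundedly many crossings are deleted at the beginning of $v_0c_1^k$. Then the reduced ray $v_0c_1c_1\cdots$ circles the initial puncture forever. So $v_0c_1v_0^{-1}$ is a loop around that puncture, and the factor $c_1^k$ can be omitted, which is again a contradiction. The same applies at the other end.

Thus, for large $k$, normalization removes fixed initial and terminal segments from each block $c_i^k$. Choose $k_0$ so that a whole period of every block survives. Each further increase of $k$ by one inserts one more period into every block. The labels left and right repeat with the same period, because $c_i$ preserves orientation.
\end{proof}

\begin{prop}\label{forward}
Given $x(\gamma)$ and a zipped word $w$, the vector $x(\pi(w)\gamma)$ can be computed in time $O\bigl(|w|\cdot(|w|+\log\|\gamma\|)\bigr)$. Moreover,
$$\log\|\pi(w)\gamma\|\leqslant\log\|\gamma\|+O(|w|).$$
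\end{prop}

\begin{proof}
Consider first a single syllable $a^k$. By Condition~(i), we have $a^p=t^q$ for a Dehn twist $t$. Write $-k=pl+r$ with $0\leqslant r<p$. Then
$$\langle a^k\gamma,e_i\rangle=\langle\gamma,a^{-k}e_i\rangle=\langle\gamma,t^{ql}(a^re_i)\rangle.$$
Only finitely many twists $t^{\pm1}$ and arcs $a^re_i$ occur here. We store the data of Lemma~\ref{periodic} for each of them, along with the itineraries for exponents below $k_0$. The itinerary of $a^{-k}e_i$ is thereby expressed as a product of boundedly many powers of stored words, with exponents $O(|k|)$.

By repeated squaring and Lemma~\ref{profile}, its profile is found in $O(\log(|k|+1))$ operations, each of which takes linear time. The strips involved have $O(|k|)$ triangles, so all the numbers that appear are $O(|k|\cdot\|\gamma\|)$. In particular,
$$\log\|a^k\gamma\|\leqslant\log\|\gamma\|+O(\log(|k|+1)).$$
Now apply the syllables of $w$ from right to left. Summing the last inequality gives the second claim. It also shows that $O(|w|)$ operations are performed in total, on numbers with $O(|w|+\log\|\gamma\|)$ digits.
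\end{proof}

\section{Untangling train tracks}\label{track-sec}

By a \emph{train track} we mean a graph $\theta$ embedded in $M$ whose vertices are the punctures and finitely many \emph{switches}. Its edges are called \emph{branches}, and their ends \emph{tails}. A switch is pictured as a short horizontal segment in the interior of $S$, with a non-empty row of tails attached from the top and another from the bottom. The directions top, bottom, left, and right at each switch are part of the data, and so is a numbering of the switches and branches. No condition is imposed on the complement of $\theta$.

A \emph{measure} $\mu$ gives each branch a positive integer \emph{width}, so that the two rows at every switch have the same total width. Replace each branch by as many parallel strands as its width, and at each switch join the top strands to the bottom ones in order. We say that $(\theta,\mu)$ \emph{encodes} the result. Only measured tracks that encode multiple arcs will be considered.

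A normal multiple arc $\gamma$ is encoded by its \emph{initial track}. This has one switch on each edge crossed by $\gamma$, and one branch for each type of piece present in each triangle. The widths are given by Lemma~\ref{coords} and do not exceed $\|\gamma\|$. There are finitely many initial tracks. Let $K$ be a bound for their numbers of branches.

\subsection{The move}
Look at the rightmost tails of the two rows at the first switch. They belong to different branches, since otherwise the strands of that branch would form closed curves. Call the wider tail the \emph{winner} and the other the \emph{loser}. If the widths are equal, we speak of a \emph{tie} and let the top tail win.

All strands of the loser continue along the right-hand part of the winner. A \emph{sliding} regroups them accordingly. The loser is detached from the switch, extended alongside the whole winning branch, and reattached next to the other tail of that branch, at a switch or a puncture. The width of the winner is decreased by that of the loser. After a tie, the winning branch has width zero and is erased, and so is the switch if no tails remain on it. The encoded multiple arc does not change.

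A \emph{round} is a maximal sequence of consecutive slidings without ties in which the winners lie in the same row. In such a sliding the winner stays rightmost in its row, so one tail wins throughout the round.

\begin{lemm}\label{round}
Let a round start from $\theta$ and reduce the width of the winner from $W$ to $W'$. Then it consists of slidings that replace $\theta$ by $t^k\theta$, followed by at most $2K$ further slidings. Here $t$ is the identity or a Dehn twist, and it depends only on $\theta$ and on the row of the winner. The integer $k\geqslant0$ is found by at most one division, and $W\geqslant(k+1)W'$.
\end{lemm}

\begin{proof}
Say the winner is in the top row, and let $\beta$ be the other tail of its branch. The tail $\beta$ never loses, and all losers are reattached next to it, on the same side. So no tail can lose twice unless $\beta$ is in the bottom row of the first switch and the losers arrive on its right. Apart from this case, we take $t=1$ and $k=0$.

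In the remaining case the winning branch forms a two-sided simple closed curve, and a sliding changes the bottom row as follows:
$$(\dots,\beta,\beta_1,\dots,\beta_r)\longmapsto(\dots,\beta,\beta_r,\beta_1,\dots,\beta_{r-1}).$$
The tails $\beta_1,\dots,\beta_r$ are all those attached to the right side of the curve. After $r$ slidings their order is restored, and each has been dragged once around the curve. This replaces $\theta$ by its image under a Dehn twist $t$ along the curve, and decreases the width of the winner by the total width $\sigma$ of $\beta_1,\dots,\beta_r$.

The number of such full turns is the largest $k$ with $k\sigma<W$, and fewer than $r$ slidings follow them. Since $W'\leqslant W-k\sigma\leqslant\sigma$, we get $W\geqslant k\sigma+W'\geqslant(k+1)W'$.
\end{proof}

The next estimate is taken, in a rearranged form, from~\cite[\S2.2]{dw}.

\begin{lemm}\label{count}
Consider $m\geqslant1$ consecutive rounds with no tie between them. Let $k_1,\dots,k_m$ be their exponents from Lemma~\ref{round}, and let $\Pi$ be the product of all widths at the start. Then
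$$\prod_{j=1}^m(k_j+1)\leqslant\Pi\qquad\text{and}\qquad4^{m-1}\leqslant\Pi^3.$$
\end{lemm}

\begin{proof}
Let the $j$th round reduce the width of its winner from $W_j$ to $W_j'$. It changes no other width, and all widths remain positive integers. Hence $\prod_jW_j/W_j'\leqslant\Pi$, and the first inequality follows from Lemma~\ref{round}.

For $j\geqslant2$, the first loser of the $j$th round is the winner of the previous one. Therefore $W_j\geqslant W_j'+W_{j-1}'$, and so $W_j^2\geqslant4W_j'W_{j-1}'$. Multiplying these inequalities gives
$$\Pi^2\geqslant\prod_{j=2}^m\Bigl(\frac{W_j}{W_j'}\Bigr)^2\geqslant\prod_{j=2}^m\frac{4W_{j-1}'}{W_j'}=4^{m-1}\frac{W_1'}{W_m'}\geqslant\frac{4^{m-1}}{\Pi}.\qedhere$$
\end{proof}

\subsection{Reading off a word}

\begin{prop}\label{backward}
There is an algorithm that, given $x(\gamma)$ for a multiple arc $\gamma\in G\gamma_0$, finds a zipped word $u$ with $\pi(u)\gamma_0=\gamma$. The word has length $O(\log\|\gamma\|)$, and the running time is $O(\log^2\|\gamma\|)$.
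\end{prop}

\begin{proof}
Put $b=\log_2\|\gamma\|$. Start from the initial track of $\gamma$ and slide until no switch is left. Each tie erases a branch, so there are at most $K$ ties. Widths never increase, so their product is always at most $2^{Kb}$. By Lemma~\ref{count}, there are $O(b)$ rounds in all, and their exponents satisfy $\sum_j\log(k_j+1)=O(b)$. Thus the process consists of these powers of twists and $O(b)$ single slidings.

Train tracks with at most $K$ branches fall into finitely many $G$-orbits. Indeed, there are finitely many possibilities for a regular neighborhood of $\theta\cup\partial M$ and, by the classification of surfaces, for its complement. Choose a set $X$ of representatives. The algorithm keeps a track $\theta\in X$, a measure $\mu$ on it, and a zipped word $u$, such that the current measured track is $\pi(u)(\theta,\mu)$. Slidings commute with homeomorphisms, so these data can be maintained from finite tables, as follows.

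\smallskip\noindent\emph{The start.} For each initial track, we store $\theta\in X$ and a word $u$ such that this track is $\pi(u)\theta$.

\smallskip\noindent\emph{A single sliding.} Its effect on $\theta\in X$ depends only on whether the top wins, the bottom wins, or there is a tie. For each outcome, we store $\theta'\in X$ and a word $s$ such that the resulting track is $\pi(s)\theta'$. The algorithm appends $s$ to $u$, replaces $\theta$ by $\theta'$, and updates $\mu$.

\smallskip\noindent\emph{A power of a twist.} The algorithm keeps $\theta$, subtracts $k\sigma$ from the width of the winner, and appends a word for $t^k$ to $u$. Only finitely many twists $t$ arise from tracks in $X$. By Condition~(ii), each satisfies $t^p=ha^qh^{-1}$ for some $a\in\mathscr A$, $h\in G$, $p>0$, and $q\in\mathbb Z$. Writing $k=pl+r$ with $0\leqslant r<p$, we have
$$t^k=h\,a^{ql}\,h^{-1}t^r.$$
With stored words for $h^{\pm1}$ and $t^r$, this is a zipped word of length $O(\log(k+2))$.

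\smallskip\noindent\emph{The end.} When no switch is left, the widths add up to the number of components of $\gamma_0$. So $(\theta,\mu)$ belongs to a finite list. It encodes $\pi(u)^{-1}\gamma\in G\gamma_0$, and we append to $u$ a stored word $s$ such that $(\theta,\mu)$ encodes $\pi(s)\gamma_0$.

\smallskip
The output satisfies $\pi(u)\gamma_0=\gamma$ and has length $O(b)$. A single sliding takes time $O(b)$. A power of a twist, including the long division that finds $k$, takes time $O(b\log(k+2))$. The total is $O(b^2)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof-sec}

Store one zipped word for each element of the finite group $H$. For $g\in G$, let $u$ be the word that the algorithm of Proposition~\ref{backward} produces from $x(g\gamma_0)$. Then $\pi(u)^{-1}g\in H$. Let $v$ be the stored word for this element, and put
$$\nf(g)=uv.$$
This word represents $g$ and depends only on $g$.

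Now let $g=\pi(w)$ for a non-empty zipped word $w$. By Proposition~\ref{forward}, the vector $x(g\gamma_0)$ is computed in time $O(|w|^2)$, and $\log\|g\gamma_0\|=O(|w|)$. By Proposition~\ref{backward}, the word $u$ is then computed in time $O(|w|^2)$ and has length $O(|w|)$. The element $\rho(\pi(u))^{-1}\rho(\pi(w))$ lies in a fixed finite group, and it is found in linear time by reducing all exponents modulo the order of that group. By Lemma~\ref{faithful}, it determines $v$. This establishes~\eqref{goal} and proves the theorem.\qed

\section{A closing remark}\label{remark-sec}

Two other statements of~\cite{dyn} come out along the way. First, the length bounds above show that $\zwl_{\mathscr A}(g)$ is comparable to $\log\|g\gamma_0\|$, which corresponds to~\cite[Proposition~9.2]{dyn}.

Second, let $\gamma_1,\gamma_2$ be any multiple arcs with $\|\gamma_1\|\leqslant\|\gamma_2\|$, and define $\langle\gamma_2,\gamma_1\rangle$ by summing over the components of $\gamma_1$. Run the algorithm of Proposition~\ref{backward} on $\gamma_1$, omitting the last step, which is the only one that uses the hypothesis $\gamma\in G\gamma_0$. It gives a word $u$ and a measured track $(\theta,\mu)$ without switches that encodes $\pi(u)^{-1}\gamma_1$. The branches $f$ of $\theta$ are arcs from a fixed finite list, and
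$$\langle\gamma_2,\gamma_1\rangle=\sum_f\mu(f)\,\langle\pi(u)^{-1}\gamma_2,f\rangle.$$
By Proposition~\ref{forward} and Lemma~\ref{profile}, this sum is computed in time $O(\log\|\gamma_1\|\cdot\log\|\gamma_2\|)$. This is the bound of~\cite[Proposition~10.1]{dyn} in the case of multiple arcs. Curves with closed components and the dependence of that bound on the surface, both treated in~\cite{dyn}, are not needed for Theorem~\ref{main} and are not considered here.

\end{document}
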